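\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}^{d-1}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\mlow}{\underline{\mathbf{m}}}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Free discontinuity functionals with non-standard growth]{A short proof of integral representation and relaxation for free discontinuity functionals with non-standard growth}
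\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the integral representation and relaxation theorems of Almi, Reggiani and Solombrino for free discontinuity functionals with generalized Orlicz growth, under the same hypotheses. The main tool is a Poincar\'e inequality for a truncated modular, which follows in a few lines from the Poincar\'e inequality in $BV$. We also obtain the lower semicontinuity of the bulk energy with no continuity assumption on the growth function, and we correct the hypotheses on the surface density in their lower semicontinuity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fracture in strongly inhomogeneous materials is modeled by energies
\[
\int_\Omega f(x,\nabla u)\,dx+\int_{J_u}g(x,[u],\nu_u)\,d\Hd
\]
in which $f(x,\xi)$ grows like a generalized Orlicz function $\psi(x,|\xi|)$, see \cite{HH}. Typical choices are $\psi=t^{p(x)}$ and $\psi=t^p+a(x)t^q$. For $\psi=t^p$, lower semicontinuity is due to Ambrosio \cite{A90,A94}, and integral representation follows from the global method for relaxation \cite{BFM,BFLM}; see \cite{CFS} for $GSBV^p$. Variable exponents are treated in \cite{DCLV,SSS}. For general $\psi$, Almi, Reggiani and Solombrino \cite{ARS} proved an integral representation theorem in $GSBV^\psi$ and combined it with a lower semicontinuity theorem to compute the relaxed energy.

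Their proof rests on an Orlicz version of the Poincar\'e inequality of De Giorgi, Carriero and Leaci \cite{DGCL}, derived from rearrangements of $BV$ functions and a Hardy inequality. The later refinement in \cite{LSSV} builds on the same argument. The blow-up analysis in \cite{ARS} then needs two successive truncations, a reflection across the jump set, and a fundamental estimate obtained by averaging over layers.

The aim of this paper is to show that these tools can be avoided. Suppose that a function $z$ has to be switched off across an annulus of size $\e$. A cut-off costs about $\psi(x,|z|/\e)$ per unit volume, and a crack costs about $1/\e$. The relevant quantity is therefore the \emph{truncated modular}
\[
\int_{B_\e}\min\Big\{\varphi\Big(\frac{|z|}{\e}\Big),\frac1\e\Big\}\,dx,
\]
where $\varphi$ is essentially the infimum of $\psi$ over the ball. Its integrand is a $BV$ function whose jumps are at most $1/\e$. The ordinary Poincar\'e inequality bounds it by the bulk and surface energy of $z$, with no smallness condition on the jump set (Theorem \ref{poincare}). This one estimate handles both Lebesgue points and jump points, and gives the integral representation.

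The same lemmas produce recovery sequences for the relaxation formula directly, so we never have to show that the relaxed functional is a measure. For the bulk lower bound, a weak type $(1,1)$ estimate replaces the Orlicz maximal theorem and the biting lemma used in \cite{ARS}.

Several ingredients are borrowed. The overall scheme is that of \cite{BFM,BFLM}, and Lemma \ref{cover} is a shortened form of their covering argument. Cutting along a well-chosen sphere is used in \cite{CFS,SSS,ARS}, and the dyadic iteration at jump points goes back to \cite{DGCL}. Applying the $L^1$ Poincar\'e inequality to $\varphi(|z|)$ and absorbing a term by Young's inequality is a familiar device for Sobolev functions. Our point is that, truncated at height $1/\e$, it yields all that is needed in $GSBV$. Proposition \ref{bulk} uses Lipschitz truncation as in \cite{AF,A94}, combined with Young measures as in Kristensen \cite{K}; see also \cite{CFI}. Proposition \ref{surf} uses the piecewise constant approximation of \cite{A90}.

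\subsection*{Outlook} The continuity condition (adA1) on $\psi$ enters only through Lemma \ref{phi}(b), and the lower bounds do not use it. We do not address whether the relaxation formula holds without it. Nor do we reprove the sharper Sobolev--Poincar\'e inequality of \cite[Theorem 5.1]{ARS}, which is not needed here.

\subsection*{Plan of the paper} Sections \ref{s:not} and \ref{s:main} contain the notation and the statements, and Section \ref{s:prel} the standard facts we use. The integral representation is proved in Sections \ref{s:poinc} and \ref{s:rep}. Sections \ref{s:lsc} and \ref{s:relax} treat lower semicontinuity and relaxation. No result of \cite{ARS} is used.

\section{Notations}\label{s:not}

Let $d\ge2$, let $\Omega\subset\R^d$ be bounded and open, and let $\mathcal A(\Omega)$ be the family of its open subsets. We write $|X|=\Ld(X)$, $\R^m_0=\R^m\setminus\{0\}$, $s\wedge t=\min\{s,t\}$ and $s_+=\max\{s,0\}$. The unit ball of $\R^d$ is $\BB$, and $\omega_k$ is the volume of the unit ball of $\R^k$. Once a point $x_0$ is fixed, $B_\e$ stands for $B_\e(x_0)$, and we always assume $\e\le1/2$ and $B_\e\Subset\Omega$. The projection of $\R^m$ onto $\{|z|\le\lambda\}$ is $T_\lambda$.

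For $BV$, $SBV$ and $GSBV$ we follow \cite{AFP}. As usual, $J_u$ is identified with the approximate discontinuity set, up to an $\Hd$-null set, and $[u]=u^+-u^-$. We set $\ell_{x_0,u_0,\xi}(x)=u_0+\xi(x-x_0)$. The function $u_{x_0,\fa,\fb,\nu}$ equals $\fa$ where $(x-x_0)\cdot\nu>0$ and $\fb$ elsewhere. Constants $C$ depend only on $d$, $m$ and the constants in the hypotheses; any further dependence is shown by a subscript.

\section{Main Results}\label{s:main}

Let $\psi$ be a generalized weak $\Phi$-function on $\Omega$. In particular, $\psi(x,\cdot)$ is nondecreasing and vanishes at $0$, and $\psi(\cdot,v(\cdot))$ is measurable for every measurable $v\ge0$. Let $\psi_B^-(t)$ and $\psi_B^+(t)$ be the essential infimum and supremum of $\psi(\cdot,t)$ on a ball $B$, and let $(\psi^-_B)^{-1}(s)=\inf\{t:\psi_B^-(t)\ge s\}$. We always assume the following.
\begin{itemize}
\item (A0): there is $\sigma\ge1$ with $\psi(x,1/\sigma)\le1\le\psi(x,\sigma)$ for a.e.\ $x$.
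\item (aInc) and (aDec): there are $1<p\le q<\infty$ and $L\ge1$ such that, for a.e.\ $x$,
\begin{equation}\label{scal}
L^{-1}s^p\psi(x,t)\le\psi(x,st)\le Ls^q\psi(x,t)\qquad(s\ge1,\ t\ge0).
\end{equation}
\end{itemize}
When stated, we also assume the next condition.
\begin{itemize}
\item (adA1): there is $\beta\in(0,1)$ such that, for every ball $B\subset\Omega$ with $\diam B\le1$,
\[
\psi_B^+(\beta t)\le\psi_B^-(t)\qquad\text{whenever }\sigma\le t\le(\psi_B^-)^{-1}(1/\diam B).
\]
\end{itemize}
As in the proofs of \cite{ARS}, $\beta$ does not depend on $B$; otherwise the condition would be empty. Put
\[
E(u,X)=\int_X\big(1+\psi(x,|\nabla u|)\big)\,dx+\Hd(J_u\cap X).
\]
The space $GSBV^\psi(A,\R^m)$ consists of the $u\in GSBV(A,\R^m)$ with $E(u,A)<\infty$. We consider functionals $\F\colon GSBV^\psi(\Omega,\R^m)\times\mathcal A(\Omega)\to[0,\infty)$ with these properties:
\begin{itemize}
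\item[(H1)] $\F(u,\cdot)$ extends to a Borel measure;
\item[(H2)] $\F(\cdot,A)$ is lower semicontinuous for convergence in measure in $\Omega$;
\item[(H3)] $\F(u,A)=\F(v,A)$ if $u=v$ a.e.\ in the open set $A$;
\item[(H4)] for some $a,b>0$, $a\,(E(u,X)-|X|)\le\F(u,X)\le b\,E(u,X)$ for all Borel sets $X\subset\Omega$.
\end{itemize}
Let $\mm_\F(u,A)$ be the infimum of $\F(v,A)$ over the $v\in GSBV^\psi(\Omega,\R^m)$ that equal $u$ near $\partial A$. The first result is \cite[Theorem 3.1]{ARS}.

\begin{thm}[Integral representation]\label{rep}
Assume \textup{(adA1)} and \textup{(H1)--(H4)}. Then, for all $u\in GSBV^\psi(\Omega,\R^m)$ and $A\in\mathcal A(\Omega)$,
\[
\F(u,A)=\int_Af(x,u,\nabla u)\,dx+\int_{J_u\cap A}g(x,u^+,u^-,\nu_u)\,d\Hd,
\]
where
\[
f(x_0,u_0,\xi)=\limsup_{\e\to0}\frac{\mm_\F(\ell_{x_0,u_0,\xi},B_\e)}{\omega_d\e^d},\qquad
g(x_0,\fa,\fb,\nu)=\limsup_{\e\to0}\frac{\mm_\F(u_{x_0,\fa,\fb,\nu},B_\e)}{\omega_{d-1}\e^{d-1}}.
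\]
\end{thm}

\begin{cor}\label{transl}
If moreover $\F(u+c,\cdot)=\F(u,\cdot)$ for all $c\in\R^m$, then $f$ is independent of $u_0$, and $g$ depends on $\fa,\fb$ only through $\fa-\fb$.
\end{cor}

The other results concern
\[
\G(u,A)=\int_Af(x,\nabla u)\,dx+\int_{J_u\cap A}g(x,[u],\nu_u)\,d\Hd .
\]
Here $f$ is a Carath\'eodory function and $g\colon\Omega\times\R^m_0\times\Sf\to(0,\infty)$ is a Borel function. We always assume
\[
a\psi(x,|\xi|)\le f(x,\xi)\le b(1+\psi(x,|\xi|)),\qquad 0<\alpha_1\le g\le\alpha_2,\qquad g(x,\zeta,\nu)=g(x,-\zeta,-\nu).
\]
The symmetry of $g$ makes $\G$ well defined. We sometimes require:
\begin{itemize}
\item[(g1$'$)] $g$ is jointly lower semicontinuous, and $g(x,\cdot,\cdot)$ is continuous for every $x$;
\item[(g3)] for some $c>0$, $g(x,\zeta_1,\nu)\le g(x,\zeta_2,\nu)$ whenever $c|\zeta_1|\le|\zeta_2|$.
\end{itemize}
The quasiconvex and $BV$-elliptic envelopes are given by the usual cell formulas
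\[
\Q f(x,\xi)=\inf_\phi\fint_\BB f(x,\xi+\nabla\phi(y))\,dy,\qquad
\RR g(x,\zeta,\nu)=\inf_w\frac1{\omega_{d-1}}\int_{J_w\cap\BB}g(x,[w],\nu_w)\,d\Hd .
\]
Here $\phi$ ranges over $C_c^\infty(\BB,\R^m)$ or, equivalently, over the Lipschitz maps vanishing on $\partial\BB$. The function $w\in BV(\BB,\R^m)$ takes finitely many values and equals $u_{0,\zeta,0,\nu}$ near $\partial\BB$. By scaling and covering, cubes give the same infima. Quasiconvexity means $\Q f=f$, and $BV$-ellipticity means $\RR g=g$.

Countably many $\phi$ suffice, so $\Q f(x,\nabla u(x))$ is measurable. If $g$ is continuous, then $\RR g$ is upper semicontinuous, hence Borel: transport competitors by rotations of $\R^d$ and linear automorphisms of $\R^m$.

\begin{thm}[Lower semicontinuity]\label{lsc}
Let $f$ be quasiconvex, and let $u_k\to u$ in measure in $A\in\mathcal A(\Omega)$, with $u_k,u\in GSBV^\psi(A,\R^m)$.
\begin{itemize}
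\item[(a)] If $\sup_k\Hd(J_{u_k})<\infty$, then $\int_Af(x,\nabla u)\,dx\le\liminf_k\int_Af(x,\nabla u_k)\,dx$. Hence $\G(\cdot,A)$ is lower semicontinuous whenever its surface term is so along sequences with gradients bounded in $L^p$.
\item[(b)] Let $g$ be $BV$-elliptic and satisfy \textup{(g1$'$)}. If \textup{(g3)} holds, or if $\sup_k\|u_k\|_\infty<\infty$, then $\G(u,A)\le\liminf_k\G(u_k,A)$.
\end{itemize}
\end{thm}

\begin{rem}
Part (a) is the part of \cite[Theorem 3.3]{ARS} that involves $\psi$, without the continuity condition imposed there on $\psi$. For the surface term, the arXiv version of \cite{ARS} quotes \cite[Theorem 3.3]{A90}. It assumes only that the bounded, $BV$-elliptic density $g$ is lower semicontinuous in $x$ and continuous in $(\zeta,\nu)$. But the quoted result concerns continuous densities and sequences bounded in $L^\infty$ (see the account in \cite[Section 1]{CFI}), and in the stated generality the conclusion is false.

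Indeed, let $\Omega=(-1,1)^d$, $m=1$, $f=|\xi|^2$, and
\[
g(x,\zeta)=1+2\big(1\wedge\dist(\zeta,x_d^{-1}\mathbb Z)\big),\qquad\text{where }x_d^{-1}\mathbb Z:=\{0\}\text{ if }x_d=0 .
\]
This function is continuous. It is even and subadditive in $\zeta$, hence $BV$-elliptic by slicing in the direction $\nu$. Let $u_k$ equal $0$ for $x_d<\frac1{k+1}$, $k+1$ for $\frac1{k+1}<x_d<\frac1k$, and $1$ for $x_d>\frac1k$. Then $u_k\to u=\chi_{\{x_d>0\}}$ in $L^1$, but $\G(u_k,\Omega)=2\cdot2^{d-1}$ and $\G(u,\Omega)=3\cdot2^{d-1}$.

Separate semicontinuity is not enough even for bounded sequences. Take $u_k=(1+\frac1k)\chi_{\{x_d>1/k\}}$ and $g=2-2st/(s^2+t^2)$, where $s=|x_d|$, $t=||\zeta|-1|$ and $0/0:=0$. Since $1\le g\le2$, this density is subadditive, and the energy doubles in the limit. These examples explain the hypotheses in (b).
\end{rem}

Let $\overline\G(u,A)$ be the infimum of $\liminf_k\G(u_k,A)$ over the sequences in $GSBV^\psi(A,\R^m)$ that converge to $u$ in measure. The last result is \cite[Theorem 3.4]{ARS}.

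\begin{thm}[Relaxation]\label{relax}
Assume \textup{(adA1)}, and let $g$ be continuous and satisfy \textup{(g3)}. Then, for all $u\in GSBV^\psi(\Omega,\R^m)$ and $A\in\mathcal A(\Omega)$,
\[
\overline\G(u,A)=\int_A\Q f(x,\nabla u)\,dx+\int_{J_u\cap A}\RR g(x,[u],\nu_u)\,d\Hd .
\]
\end{thm}

\section{Preliminaries}\label{s:prel}

\subsection{Generalized $\Phi$-functions}
By (A0) and \eqref{scal}, for a.e.\ $x$ we have $\psi(x,1)\ge1/C$ and
\begin{equation}\label{elem}
\psi(x,s+t)\le C\big(\psi(x,s)+\psi(x,t)\big),\qquad\psi(x,t)\le C(t^p+t^q),\qquad t^p\le C(1+\psi(x,t)).
\end{equation}
In particular $GSBV^\psi\subset GSBV^p$. Put $\Psi(x,t)=t^p+\psi(x,t)$. For a ball $B_\e$, write $\psi^\pm=\psi^\pm_{B_\e}$ and define
\[
\varphi_\e(t)=\int_0^t\frac{s^p+\psi^-(s)}s\,ds,\qquad
I_\e(z)=\int_{B_\e}\varphi_\e\Big(\frac{|z|}\e\Big)\wedge\frac1\e\,dx .
\]

\begin{lem}\label{phi}
The function $\varphi_\e$ is a locally Lipschitz increasing bijection of $[0,\infty)$. It satisfies \eqref{scal}, and $t\varphi_\e'(t)\le C\varphi_\e(t)$ a.e. Moreover, for a.e.\ $x\in B_\e$:
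\begin{itemize}
\item[(a)] $\varphi_\e(t)\le C\Psi(x,t)$ for all $t$;
\item[(b)] under \textup{(adA1)}, $\psi(x,t)\le C\varphi_\e(t)$ whenever $\varphi_\e(t)\le1/\e$.
\end{itemize}
\end{lem}

\begin{proof}
The functions $\psi^\pm$, and hence $\varphi_\e$, inherit \eqref{scal}. Integrating \eqref{scal} gives
\[
(Lq)^{-1}(t^p+\psi^-(t))\le\varphi_\e(t)\le L(t^p+\psi^-(t)).
\]
This proves everything except (b). (By monotonicity and \eqref{scal}, it suffices to consider rational $t$ when discarding null sets.)

If $\varphi_\e(t)\le1/\e$, then $\psi^-(t/M)<1/(2\e)$ for $M=(4L^2q)^{1/p}$. So $t/M\le(\psi^-)^{-1}(1/(2\e))$. If $t/M\ge\sigma$, then (adA1) gives $\psi^+(t)\le C\psi^+(\beta t/M)\le C\psi^-(t)$. Otherwise $\psi^+(t)\le Ct^p$ by \eqref{elem}.
\end{proof}

\subsection{Generalized special functions of bounded variation}
We use the coarea formula in $BV$, the Besicovitch differentiation and Vitali--Besicovitch covering theorems, and the following standard facts.

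\begin{itemize}
\item[(P1)] $GSBV^p$ is a vector space, stable under pasting along spheres and under composition with a Lipschitz map $T$. One has $|\nabla(T\circ u)|\le\operatorname{Lip}(T)|\nabla u|$ and $J_{T\circ u}\subset J_u$ up to null sets. Its bounded elements belong to $SBV$. See \cite[Section 4.5]{AFP} and \cite[Section 2]{DFT}.

\item[(P2)] Let $u\in GSBV^p$ and $h\in L^1$. At $\Ld$-a.e.\ $x_0$, $u$ is approximately differentiable and $\Hd(J_u\cap B_\e)=o(\e^d)$. At $\Hd$-a.e.\ $x_0\in J_u$, we have $\int_{B_\e}|h|\,dx=o(\e^{d-1})$, and the measures $\Hd|_{(J_u-x_0)/\e}$ converge locally weakly$^*$ to $\Hd|_{\nu_u(x_0)^\perp}$. See \cite[Chapters 2 and 4]{AFP}.

\item[(P3)] Let $D$ be bounded, open and convex, and let $D_r=x_0+rD$. If $V\in BV(D_r)$ vanishes on a set of measure at least $2^{-d-1}|D_r|$, or has compact support in $D_r$, then $\int_{D_r}|V|\,dx\le C_D\,r\,|DV|(D_r)$. This is the Poincar\'e inequality in $BV$ \cite[Section 3.4]{AFP}.
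\end{itemize}
Two more facts are needed only in Section \ref{s:lsc}.
\begin{itemize}
\item[(P4)] Let $B$ be a ball and $z\in BV(B,\R^m)$. Suppose $|Dz|\le t\Ld+\varrho$, with $t>0$ and $\varrho$ a positive measure. Then there is a $Ct$-Lipschitz map $w$ with $|\{w\ne z\}|\le C\varrho(B)/t$. This is the Lusin approximation \cite[Theorem 5.34]{AFP}, combined with the weak $(1,1)$ bound for the maximal function of $\varrho$.

\item[(P5)] A sequence $\xi_k$ bounded in $L^p(A,\R^{m\times d})$ has a subsequence generating a Young measure $(\gamma_x)_{x\in A}$. The $\gamma_x$ are probability measures, and $h(\xi_k)\rightharpoonup\langle\gamma_x,h\rangle$ in $L^1$ for continuous $h$ of at most linear growth. For Carath\'eodory $f\ge0$, one has $\int_A\langle\gamma_x,f(x,\cdot)\rangle\,dx\le\liminf_k\int_Af(x,\xi_k)\,dx$. See \cite[Section 3]{M}.
\end{itemize}

\section{Poincar\'e inequality for the truncated modular}\label{s:poinc}

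\begin{thm}\label{poincare}
Let $\varphi$ be any of the functions $\varphi_\e$, and let $D_r$ be as in \textup{(P3)}. Let $z\in GSBV^p(D_r,\R^m)$ and $s\ge0$. If $|z|\le s$ on a set of measure at least $2^{-d-1}|D_r|$, then
\begin{equation}\label{P}
\int_{D_r}\varphi\Big(\frac{(|z|-s)_+}r\Big)\wedge\frac1r\,dx\le C_D\Big(\int_{D_r}\varphi(|\nabla z|)\,dx+\Hd(J_z\cap D_r)\Big).
\end{equation}
\end{thm}

\begin{proof}
For $\tau>0$, $t\ge0$ and $\delta\in(0,1)$ we have the Young inequality
\[
\frac{\varphi(\tau)}\tau\,t\le\delta\varphi(\tau)+L^2\delta^{1-q}\varphi(t).
\]
This is clear if $t\le\delta\tau$. Otherwise \eqref{scal} bounds the left side by $L\delta\varphi(t/\delta)\le L^2\delta^{1-q}\varphi(t)$.

Let $\tau=(|z|-s)_+/r$ and $V=\varphi(\tau)\wedge r^{-1}$. By (P1), $V\in SBV(D_r)$. Its jumps are at most $1/r$, and $\nabla V=0$ a.e.\ where $V\in\{0,1/r\}$. Elsewhere $V=\varphi(\tau)$, and the chain rule gives
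\[
r|\nabla V|\le C\frac{\varphi(\tau)}\tau|\nabla z|\le C\delta V+C_\delta\varphi(|\nabla z|).
\]
By (P3),
\[
\int_{D_r}V\,dx\le C_D\Big(\delta\int_{D_r}V\,dx+C_\delta\int_{D_r}\varphi(|\nabla z|)\,dx+\Hd(J_z\cap D_r)\Big).
\]
Choose $\delta$ small and absorb the first term.
\end{proof}

We shall combine \eqref{P} with the following consequence of \eqref{scal}:
\begin{equation}\label{shift}
\varphi\Big(\frac{|z|}r\Big)\wedge\frac1r\le C\Big[\varphi\Big(\frac{(|z|-s)_+}r\Big)\wedge\frac1r\Big]+C\varphi\Big(\frac sr\Big).
\end{equation}

\section{Integral Representation}\label{s:rep}

In this section (adA1) holds and $\F$ satisfies (H1), (H3) and (H4). We write $\mm=\mm_\F$. Condition (H2) is used only in the proof of Theorem \ref{rep}.

\subsection{Fundamental estimate}

\begin{lem}\label{fund}
Let $u,v\in GSBV^\psi(\Omega,\R^m)$, $\theta\in(0,1)$ and $S=B_\e\setminus B_{\theta\e}$. Then
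\[
\mm(u,B_\e)\le\mm(v,B_{\theta\e})+C\big(E(u,S)+E(v,S)\big)+C_\theta I_\e(u-v).
\]
\end{lem}

\begin{proof}
Put $I=I_\e(u-v)$, $\lambda=\e\varphi_\e^{-1}(1/\e)$, $z=T_\lambda(u-v)$ and $X=B_\e\cap\{|u-v|>\lambda\}$. The integrand of $I$ is $\varphi_\e(|z|/\e)$. It is at most $1/\e$, and it equals $1/\e$ on $X$. By Lemma \ref{phi}(b),
\[
\int_{B_\e}\psi(x,|z|/\e)\,dx\le CI,\qquad|X|\le\e I .
\]
By Fubini's theorem there is $r\in(\frac{1+\theta}2\e,\e)$ such that $\Hd(X\cap\partial B_r)\le C_\theta I$ and $u,v$ are approximately continuous $\Hd$-a.e.\ on $\partial B_r$. Take a smooth $\eta$ with values in $[0,1]$ and $|\nabla\eta|\le C_\theta/\e$, equal to $0$ near $\overline{B_{\theta\e}}$ and to $1$ near $\partial B_r$. Given a competitor $v'$ for $\mm(v,B_{\theta\e})$, define
\[
w=v'\ \text{ in }B_{\theta\e},\qquad w=v+\eta z\ \text{ in }B_r\setminus B_{\theta\e},\qquad w=u\ \text{ in }\Omega\setminus B_r .
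\]
Note that $w=v$ near $\partial B_{\theta\e}$, and that $v+z=u$ in $B_\e\setminus X$. Hence, in $S$ and up to null sets,
\[
J_w\subset J_u\cup J_v\cup(X\cap\partial B_r),\qquad|\nabla w|\le|\nabla u|+2|\nabla v|+C_\theta|z|/\e .
\]
So $E(w,S)\le C(E(u,S)+E(v,S))+C_\theta I$, and $w$ is a competitor for $\mm(u,B_\e)$. Finally, $\F(w,B_\e)\le\F(v',B_{\theta\e})+bE(w,S)$.
\end{proof}

\subsection{Proof of the integral representation theorem}
Fix $u\in GSBV^\psi(\Omega,\R^m)$ and let $\mu=\Ld|_\Omega+\Hd|_{J_u}$. At a point $x_0$ of approximate differentiability, put $\kappa=d$ and $\bar u=\ell_{x_0,u(x_0),\nabla u(x_0)}$. At $x_0\in J_u$, put $\kappa=d-1$ and $\bar u=u_{x_0,u^+(x_0),u^-(x_0),\nu_u(x_0)}$. By (P2), $\mu(B_\e)/(\omega_\kappa\e^\kappa)\to1$ for $\mu$-a.e.\ $x_0$.

By (H4), $\F(u,\cdot)=\rho\mu$ for some $\rho\in L^1(\mu)$. Since $\mm(u,B)\le\F(u,B)$, for $\mu$-a.e.\ $x$ we have
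\begin{equation}\label{triv}
\mlow(x):=\liminf_{\e\to0}\frac{\mm(u,B_\e(x))}{\mu(B_\e(x))}\le\limsup_{\e\to0}\frac{\mm(u,B_\e(x))}{\mu(B_\e(x))}\le\rho(x).
\end{equation}
The theorem rests on two lemmas, whose proofs follow it.

\begin{lem}\label{cover}
The function $\mlow$ is Borel. For every $A\in\mathcal A(\Omega)$ there are $u_k\in GSBV^\psi(\Omega,\R^m)$ with $u_k\to u$ in measure and $\limsup_k\F(u_k,A)\le\int_A\mlow\,d\mu$.
\end{lem}

\begin{lem}\label{key}
For $\mu$-a.e.\ $x_0$ we have $I_\e(u-\bar u)=o(\e^\kappa)$.
\end{lem}

\begin{cor}\label{compare}
For $\mu$-a.e.\ $x_0$, the ratios $\mm(u,B_\e)/\mu(B_\e)$ and $\mm(\bar u,B_\e)/(\omega_\kappa\e^\kappa)$ have the same lower limit and the same upper limit as $\e\to0$.
\end{cor}

\begin{proof}
The finite measure $E(u,\cdot)$ is absolutely continuous with respect to $\mu$. So $E(u,B_\e)/\e^\kappa$ has a finite limit for $\mu$-a.e.\ $x_0$. Using also the explicit form of $\bar u$, we find $K=K(x_0)$ such that, for every $\theta\in(0,1)$,
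\[
E(u,B_\e\setminus B_{\theta\e})+E(\bar u,B_\e\setminus B_{\theta\e})\le K(1-\theta^\kappa)\e^\kappa+o(\e^\kappa).
\]
Lemmas \ref{fund} and \ref{key} give
\[
\mm(u,B_\e)\le\mm(\bar u,B_{\theta\e})+CK(1-\theta^\kappa)\e^\kappa+o(\e^\kappa),
\]
and the same inequality with $u$ and $\bar u$ exchanged. Divide by $\omega_\kappa\e^\kappa$, let $\e\to0$, and then let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep} and Corollary \ref{transl}]
By (H2) and Lemma \ref{cover}, $\int_\Omega\rho\,d\mu=\F(u,\Omega)\le\int_\Omega\mlow\,d\mu$. So equality holds $\mu$-a.e.\ in \eqref{triv}. By Corollary \ref{compare},
\[
\rho(x_0)=\lim_{\e\to0}\frac{\mm(\bar u,B_\e)}{\omega_\kappa\e^\kappa}\qquad\text{for $\mu$-a.e.\ }x_0 .
\]
Thus $\rho=f(\cdot,u,\nabla u)$ a.e.\ in $\Omega$, and $\rho=g(\cdot,u^+,u^-,\nu_u)$ $\Hd$-a.e.\ on $J_u$. This proves the theorem. The corollary follows because translation invariance gives $\mm(v+c,B)=\mm(v,B)$.
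\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
Suppose that $\mm(u,B)<t\mu(B)$ for a ball $B$. Then the same holds for every ball $B'\subset B$ close enough to $B$: a given competitor for $B$ is also one for $B'$, and $\mu(B')\to\mu(B)$. This has two consequences. First, $x\mapsto\inf_{\e<1/k}\mm(u,B_\e(x))/\mu(B_\e(x))$ is upper semicontinuous, so $\mlow$ is Borel. Second, $\mlow$ can be computed using only balls with $\mu(\partial B)=0$.

Fix $k$. By \eqref{triv}, $\mlow\in L^1(\mu)$. Each $\mu$-Lebesgue point of $\mlow$ in $A$ is the center of arbitrarily small balls $B\Subset A$ with
\[
\mu(\partial B)=0,\qquad\mm(u,B)<\int_B\Big(\mlow+\frac1k\Big)\,d\mu .
\]
By the Vitali--Besicovitch theorem, there are finitely many such balls $B^i$, with disjoint closures and radii below $1/k$, for which $\F(u,A\setminus\bigcup_iB^i)<1/k$. In each $B^i$ let $u_k$ be a competitor realizing the strict inequality above, and let $u_k=u$ elsewhere. Since $u_k=u$ on an open neighborhood of $\Omega\setminus\bigcup_iB^i$, (H1) and (H3) give
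\[
\F(u_k,A)\le\int_A\mlow\,d\mu+\frac{\mu(A)+1}k .
\]
By (H4), $E(u_k,A)$ is bounded. The function $V_k=|u_k-u|\wedge1$ vanishes outside the $B^i$ and near their boundaries. Applying (P3) in each ball, we get
\[
\int_\Omega V_k\,dx\le\frac Ck|DV_k|(A)\le\frac Ck\big(E(u_k,A)+E(u,A)\big)\to0 .\qedhere
\]
\end{proof}

\subsection{Lebesgue points}

\begin{proof}[Proof of Lemma \ref{key} for $\kappa=d$]
Take $x_0$ as in (P2), at which \eqref{elem} holds, and which is a Lebesgue point of $x\mapsto\Psi(x,|\nabla u(x)-\xi|)$ for every rational matrix $\xi$. Let $\xi_0=\nabla u(x_0)$ and $z=u-\bar u$. For each rational $\xi$, \eqref{elem} gives
\[
\limsup_{\e\to0}\fint_{B_\e}\Psi(x,|\nabla u-\xi_0|)\,dx\le C\big(|\xi-\xi_0|^p+|\xi-\xi_0|^q\big).
\]
So this upper limit is zero. By Lemma \ref{phi}(a) and (P2),
\[
\int_{B_\e}\varphi_\e(|\nabla z|)\,dx+\Hd(J_z\cap B_\e)=o(\e^d).
\]
Fix $\delta\in(0,1)$. By approximate differentiability, $|z|\le\delta\e$ on at least half of $B_\e$ when $\e$ is small. Apply \eqref{P} and \eqref{shift} on $B_\e$ with $s=\delta\e$. Since $\varphi_\e(\delta)\le C\delta^p$, we get $I_\e(z)\le o(\e^d)+C\delta^p\e^d$. As $\delta$ is arbitrary, the claim follows.
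\end{proof}

\subsection{Surface points}

\begin{proof}[Proof of Lemma \ref{key} for $\kappa=d-1$]
Take $x_0\in J_u$ as in (P2), for the integrable function $\Psi(\cdot,|\nabla u|)$. Fix $\delta\in(0,1)$, and consider the cone
\[
D=\{y\in\BB:\ y\cdot\nu_u(x_0)>\delta|y|\},\qquad D_r=x_0+rD .
\]
On $D_\e$ we have $u-\bar u=u-u^+(x_0)=:z$. Since $\overline D$ meets $\nu_u(x_0)^\perp$ only at the origin, (P2) gives $\Hd(J_u\cap D_r)=o(r^{d-1})$ and $\int_{D_r}\Psi(x,|\nabla u|)\,dx=o(r^{d-1})$. Let $\e$ be small and put $\varphi=\varphi_\e$. By Lemma \ref{phi}(a),
\begin{equation}\label{small}
\text{the right side of \eqref{P} is at most }\frac\delta{2r}|D_r|\qquad\text{for all }r\le\e .
\end{equation}
Set $h(r)=r\varphi^{-1}(\delta/r)$. The integrand in \eqref{P} is at least $\delta/r$ where $|z|>s+h(r)$. Since $D_{r/2}\subset D_r$, Theorem \ref{poincare} and \eqref{small} show that, for $r\le\e$,
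\[
|z|\le s\text{ on at least half of }D_{r/2}\quad\Longrightarrow\quad|z|\le s+h(r)\text{ on at least half of }D_r .
\]
The approximate limit of $z$ at $x_0$ within the cone is zero. So $|z|\le h(\e)$ on at least half of $D_{2^{-j}\e}$ when $j$ is large. Iterating the implication from such a scale, we obtain $|z|\le s_\e$ on at least half of $D_\e$, where
\[
s_\e=h(\e)+\sum_{j\ge0}h(2^{-j}\e)\le Ch(\e)\sum_{j\ge0}2^{-j(1-1/p)}\le Ch(\e).
\]
Here we used $\varphi^{-1}(2^jt)\le(2^jL)^{1/p}\varphi^{-1}(t)$, which follows from \eqref{scal}. In particular $\varphi(s_\e/\e)\le C\delta/\e$.

By \eqref{P}, \eqref{shift} and \eqref{small} with $r=\e$ and $s=s_\e$, the cone $D_\e$ contributes at most $C\delta\e^{d-1}$ to $I_\e(u-\bar u)$, with $C$ independent of $\delta$. The same holds for the opposite cone. The rest of $B_\e$ has measure at most $C\delta\e^d$, and the integrand is at most $1/\e$. Hence $I_\e(u-\bar u)\le C\delta\e^{d-1}$ for all small $\e$.
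\end{proof}

\section{Lower Semicontinuity}\label{s:lsc}

In this section (adA1) is not assumed, and $u_k,u\in GSBV^\psi(A,\R^m)$ satisfy $u_k\to u$ in measure. In each proof we pass to a subsequence along which the lower limit is a limit, which we may assume finite.

\begin{prop}\label{bulk}
If $\sup_k\Hd(J_{u_k})<\infty$, then $\int_A\Q f(x,\nabla u)\,dx\le\liminf_k\int_Af(x,\nabla u_k)\,dx$.
\end{prop}

\begin{proof}
The gradients are bounded in $L^p$. We may assume that they generate a Young measure $(\gamma_x)$, and that $\Hd|_{J_{u_k}}$ converges weakly$^*$ to a finite measure $\Lambda$. By (P5), it suffices to prove
\begin{equation}\label{jensen}
\Q f(x_0,\xi_0)\le\langle\gamma_{x_0},f(x_0,\cdot)\rangle,\qquad\xi_0=\nabla u(x_0),
\end{equation}
for a.e.\ $x_0$. Let $H_n(\xi)=(|\xi|-n)_+$ for $n\in\mathbb N$. Almost every $x_0$ has the following properties:
\begin{itemize}
\item the hypotheses on $\psi$ and $f$ hold at $x_0$, and the right side of \eqref{jensen} is finite;
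\item $u$ is approximately differentiable at $x_0$, and $\Lambda(\overline{B_\e})=O(\e^d)$;
\item $x_0$ is a Lebesgue point of $x\mapsto\langle\gamma_x,h\rangle$ for all $h=H_n$ and, by separability, for all $h\in C_c(\R^{m\times d})$.
\end{itemize}

Fix $n\ge1+|\xi_0|$ and a small $\e$. Let $\ell=\ell_{x_0,u(x_0),\xi_0}$ and $\delta_\e=\dist(\cdot,\partial B_\e)$. The function $z_k=T_\e(u_k-\ell)$ belongs to $SBV(B_\e,\R^m)$, and
\[
|Dz_k|\le2n\Ld+\varrho_k,\qquad\varrho_k=H_n(\nabla u_k)\Ld+2\e\Hd|_{J_{u_k}} .
\]
Apply (P4) to $z_k$, and truncate each component of the resulting map between $-\delta_\e$ and $\delta_\e$. We obtain a $Cn$-Lipschitz map $w_k$ vanishing on $\partial B_\e$. The set $X_k=B_\e\cap\{w_k\ne u_k-\ell\}$ satisfies
\[
|X_k|\le\frac Cn\varrho_k(B_\e)+\big|B_\e\cap\{|u_k-\ell|>\delta_\e\}\big| .
\]
The upper limit in $k$ of the last term is at most $|B_\e\cap\{|u-\ell|\ge\delta_\e\}|$. This is $o(\e^d)$ by approximate differentiability.

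We have $|\xi_0+\nabla w_k|\le Cn$, and $\xi_0+\nabla w_k=\nabla u_k$ a.e.\ outside $X_k$. Choose $h\in C_c(\R^{m\times d})$ with $0\le h\le f(x_0,\cdot)$ and $h=f(x_0,\cdot)$ on $\{|\xi|\le Cn\}$. Then
\[
|B_\e|\,\Q f(x_0,\xi_0)\le\int_{B_\e}f(x_0,\xi_0+\nabla w_k)\,dx\le\int_{B_\e}h(\nabla u_k)\,dx+C\psi(x_0,n)|X_k| .
\]
Let $k\to\infty$, divide by $|B_\e|$, and let $\e\to0$. Since $\e\Lambda(\overline{B_\e})=o(\e^d)$, this gives
\[
\Q f(x_0,\xi_0)\le\langle\gamma_{x_0},f(x_0,\cdot)\rangle+C\frac{\psi(x_0,n)}n\langle\gamma_{x_0},H_n\rangle .
\]
By \eqref{scal}, the last term is at most $C\int_{\{|\xi|>n\}}f(x_0,\xi)\,d\gamma_{x_0}(\xi)$, which tends to $0$ as $n\to\infty$.
\end{proof}

\begin{prop}\label{surf}
Let $g$ satisfy \textup{(g1$'$)}, let $\RR g$ be Borel, and let $\nabla u_k$ be bounded in $L^p$. If \textup{(g3)} holds, or if $\sup_k\|u_k\|_\infty<\infty$, then
\[
\int_{J_u}\RR g(x,[u],\nu_u)\,d\Hd\le\liminf_k\int_{J_{u_k}}g(x,[u_k],\nu_{u_k})\,d\Hd .
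\]
\end{prop}

\begin{proof}
\textbf{Step 1: blow-up.} We may assume that the measures $g(x,[u_k],\nu_{u_k})\Hd|_{J_{u_k}}$ converge weakly$^*$ to some $\Lambda$, and that $|\nabla u_k|\rightharpoonup\Gamma$ in $L^1$. For $\Hd$-a.e.\ $x_0\in J_u$ we have $\int_{B_\e}\Gamma\,dx=o(\e^{d-1})$, and $\Lambda(\overline{B_\e})/(\omega_{d-1}\e^{d-1})$ tends to the finite density $\rho$ of $\Lambda$ with respect to $\Hd|_{J_u}$. Fix such a point, and let $\zeta=[u](x_0)$ and $\nu=\nu_u(x_0)$. It suffices to show that $\RR g(x_0,\zeta,\nu)\le\rho$.

A diagonal choice of $\e_j\to0$ and $k_j$ gives functions $v_j(y)=u_{k_j}(x_0+\e_jy)-u^-(x_0)$ on $\BB$ that converge in measure to $\bar v=u_{0,\zeta,0,\nu}$ and satisfy
\begin{equation}\label{blow}
\sum_j\int_\BB|\nabla v_j|\,dy<\infty,\qquad\limsup_j\int_{J_{v_j}}g(x_0+\e_jy,[v_j],\nu_{v_j})\,d\Hd\le\omega_{d-1}\rho .
\end{equation}

\textbf{Step 2: distribution of the traces.} Let $K=\R^m\cup\{\infty\}$ be the one-point compactification. Let $\pi_j$ be the image of $\Hd|_{J_{v_j}}$ under the map $y\mapsto(x_0+\e_jy,v_j^+,v_j^-,\nu_{v_j})\in\Omega\times K^2\times\Sf$. The masses are bounded because $g\ge\alpha_1$. So we may assume that $\pi_j$ converges weakly$^*$ to a measure $\pi$ carried by $\{x=x_0\}$. Set $g(x,0,\nu')=0$, and define
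\[
G(x,\fa,\fb,\nu')=
\begin{cases}
g(x,\fa-\fb,\nu')&\text{if $\fa,\fb$ are both finite},\\
\sup_{\zeta'}g(x,\zeta',\nu')&\text{if exactly one of them is }\infty,\\
0&\text{if }\fa=\fb=\infty .
\end{cases}
\]
The function $G$ is lower semicontinuous where $\fa=\fb$, since it vanishes there. It is so where $\fa\ne\fb$ are finite, by (g1$'$). Under (g3) it is also lower semicontinuous at the remaining points: for each fixed $\zeta'$, one has $G(x,\fa,\fb,\nu')\ge g(x,\zeta',\nu')$ near such a point. If instead the $u_k$ are uniformly bounded, the measures stay away from these points. In both cases \eqref{blow} gives
\begin{equation}\label{G}
\int G\,d\pi\le\omega_{d-1}\rho .
\end{equation}

\textbf{Step 3: piecewise constant competitors.} Call $t\in\R\setminus\{0,\zeta_1,\dots,\zeta_m\}$ \emph{good} if the following hold for $i=1,\dots,m$:
\begin{itemize}
\item the sets $\{\fa_i=t\}$ and $\{\fb_i=t\}$ are null for $\pi$ and for every $\pi_j$;
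\item the sets $\{v_j^i>t\}$ have finite perimeter in $\BB$, and $\Hd(\BB\cap\partial^*\{v_j^i>t\}\setminus J_{v_j})\to0$ as $j\to\infty$.
\end{itemize}
By the coarea formula, the integral in $t$ of the last quantity is at most $\int_\BB|\nabla v_j|\,dy$. So, by \eqref{blow}, almost every $t$ is good.

For large $n$ choose good levels $t_0<\dots<t_N$ with $t_0<-n$, $t_N>n$ and gaps below $1/n$. They divide $(t_0,t_N]^m$ into half-open boxes. Let $P_n\colon K\to\R^m$ send each box to one of its points and the rest of $K$ to $0$, with $P_n(0)=0$ and $P_n(\zeta)=\zeta$. This map is locally constant off the hyperplanes of the grid, also at $\infty$.

Hence $w_j=P_n\circ v_j$ is a $BV$ function with finitely many values. Its traces are $P_n(v_j^\pm)$ a.e.\ on $J_{v_j}$. Moreover $\Hd(J_{w_j}\setminus J_{v_j})\to0$ and $|\{w_j\ne\bar v\}|\to0$. The function $G_n=g(x_0,P_n(\fa)-P_n(\fb),\nu')$ is bounded and continuous $\pi$-a.e., so
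\[
\lim_j\int_{J_{w_j}}g(x_0,[w_j],\nu_{w_j})\,d\Hd=\lim_j\int G_n\,d\pi_j=\int G_n\,d\pi .
\]
Along a subsequence, $\Hd(\partial(r\BB)\cap\{w_j\ne\bar v\})\to0$ for a.e.\ $r\in(0,1)$. Test the definition of $\RR g$ with the function equal to $w_j$ in $r\BB$ and to $\bar v$ outside. As $j\to\infty$, we get
\[
\omega_{d-1}\RR g(x_0,\zeta,\nu)\le\int G_n\,d\pi+\alpha_2\omega_{d-1}(1-r^{d-1}).
\]
Let $r\to1$. Since $g(x_0,\cdot,\nu')$ is continuous on $\R^m_0$, we have $\limsup_nG_n\le G$ on $\{x=x_0\}$. Also $G_n\le\alpha_2$. Fatou's lemma and \eqref{G} now give $\RR g(x_0,\zeta,\nu)\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lsc}]
Along a subsequence with $\G(u_k,A)$ bounded, both $\|\nabla u_k\|_{L^p}$ and $\Hd(J_{u_k})$ are bounded. Part (a) follows from Proposition \ref{bulk} with $\Q f=f$. For (b), add Proposition \ref{surf} with $\RR g=g$.
\end{proof}

\section{Relaxation}\label{s:relax}

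\begin{proof}[Proof of Theorem \ref{relax}]
Propositions \ref{bulk} and \ref{surf} give the inequality ``$\ge$''. For the converse, note that $\G$ itself satisfies (H1), (H3) and (H4). Lemma \ref{cover} and Corollary \ref{compare}, applied to $\F=\G$, give
\[
\overline\G(u,A)\le\int_A\mlow\,d\mu,\qquad\mlow(x_0)=\liminf_{\e\to0}\frac{\mm_\G(\bar u,B_\e)}{\omega_\kappa\e^\kappa}\quad\text{for $\mu$-a.e.\ }x_0 .
\]

For each $N\in\mathbb N$, the map $x\mapsto f(x,\cdot)$ is bounded and measurable with values in the separable space $C(\{|\xi|\le N\})$. Almost every $x_0$ is a Lebesgue point of all these maps. At such a point let $\xi_0=\nabla u(x_0)$, and test $\mm_\G(\bar u,B_\e)$ with $\bar u+\e\phi((\cdot-x_0)/\e)$, where $\phi\in C_c^\infty(\BB,\R^m)$. We obtain
\[
\mlow(x_0)\le\lim_{\e\to0}\fint_\BB f(x_0+\e y,\xi_0+\nabla\phi(y))\,dy=\fint_\BB f(x_0,\xi_0+\nabla\phi(y))\,dy .
\]
Thus $\mlow\le\Q f(\cdot,\nabla u)$ a.e.\ in $\Omega$.

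At $x_0\in J_u$, test with $u^-(x_0)+w((\cdot-x_0)/\e)$, where $w$ is admissible for $\RR g(x_0,[u](x_0),\nu_u(x_0))$. The bulk term is at most $b|B_\e|=o(\e^{d-1})$. By the continuity of $g$ and dominated convergence,
\[
\mlow(x_0)\le\frac1{\omega_{d-1}}\int_{J_w\cap\BB}g(x_0,[w],\nu_w)\,d\Hd .
\]
Thus $\mlow\le\RR g(\cdot,[u],\nu_u)$ $\Hd$-a.e.\ on $J_u$, which completes the proof.
\end{proof}

\end{document}
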